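# Asymptotic e-processes have the power of Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the type II errors that asymptotic e-processes for a mean can achieve. The main tool is a single online algorithm that turns an i.i.d. stream with unknown mean $\mu$ and finite variance into a continuous path. As the burn-in grows, the law of the whole path on $[0,\infty)$ converges *in total variation* to that of Brownian motion with drift $\mu$. Moreover, $n$ observations yield at least $n/\sigma^2(n)$ units of Brownian time, where $\sigma^2(n)$ is a truncated variance. No higher moment is needed, and the convergence is uniform under uniform square integrability. Every Gaussian sequential test therefore has a nonparametric version with asymptotically the same level and no less power. We prove a matching converse: along a least favourable family through any null distribution, every asymptotic e-process is dominated by a Gaussian test run on the same clock. Both statements are uniform in the effect size and in the sample size. As a consequence, we obtain the optimal type II error for small effects in closed form. The results extend to parameters that involve estimated nuisances.

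**2020 Mathematics Subject Classification:** 62L10, 62B15, 60F15.

## 1 Introduction

A *sequential test* is judged by how rarely it rejects a true null hypothesis and how soon it rejects a false one. For Brownian motion with unknown drift, both questions have been studied in great detail (Siegmund, 1985). For data that merely have a finite variance, no useful test of the mean has a finite-sample guarantee (Bahadur and Savage, 1956). At a fixed sample size the remedy is classical: the central limit theorem provides valid tests, and Le Cam's theory shows that they cannot be improved. This paper provides both halves for open-ended monitoring.

**Asymptotic SAVI.** Asymptotic safe anytime-valid inference (SAVI) asks for validity at all times $n\ge m$, in the limit of a large burn-in $m$. It goes back to Robbins and Siegmund (1970) and was developed by Bibaut et al. (2022) and Waudby-Smith et al. (2024). Versions that are uniform in the distribution were obtained, under moments of order above two, by Waudby-Smith et al. (2026) and Mathis and Waudby-Smith (2026). Chugg et al. (2026) introduced *asymptotic e-processes*. Massiani et al. (2026) built their general theory under the null, and singled out type II errors as the main open question.

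**What is known about power.** Bibaut et al. (2022) and Cho et al. (2026) compute the leading order of the rejection time for particular tests. Representation theorems that cover all tests are due to Le Cam (1979), Adusumilli (2023) and Hirano and Porter (2023). These concern sample sizes of order $m$ and effects of order $m^{-1/2}$. An anytime-valid test, however, keeps running long after time $m$ and must detect far smaller effects. A local limit does not see that regime.

**Close paths need not have close laws.** The usual tool in asymptotic SAVI is strong approximation, which couples the partial sums with a nearby Brownian motion. That Brownian motion depends on the unknown distribution and is not observed. Hence only procedures that are insensitive to perturbations of the path can be carried over. For instance, the rule "reject if $|X_n|>2\sqrt{\log n}$ for some $n\ge m$" has vanishing level for standard Gaussian data, but level one for standardized exponential data. We ask for more:

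> Can the statistician compute, online and without knowing the distribution, a path that no test can tell apart from Brownian motion with the true drift, even with unlimited time? Can this be done without losing information?

**This work: Brownian transforms.** The answer to both questions is yes, and finite variance suffices. We construct a path $Z$ and a clock $(t_n)$ such that the first $n$ observations, together with auxiliary randomness, determine $Z$ on $[0,t_n]$. With $\mathbb W_\mu$ the law of Brownian motion with drift $\mu$, they satisfy
$$\mathrm{TV}\big(\mathcal L_P(Z),\mathbb W_{\mu_P}\big)\to0,\qquad P\big[\forall n\ge m:\ t_n\ge J_P(n)\big]\to1\qquad(m\to\infty).$$
Here $J_P(n)\ge n/\sigma_P^2$ is an explicit *information time*. We also show that $J_P$ is the right clock, in the sense that no asymptotic e-process does better.

### 1.1 Summary of contributions

Theorem 3.2 constructs the transform and bounds its error by a Lindeberg-type functional. Theorem 4.1 transfers arbitrary Gaussian tests, confidence sequences and e-processes to the data. Theorem 4.2 characterizes the attainable power functions, and Corollary 4.3 gives the optimal type II error for small effects. Theorem 5.1 treats general parameters.

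Several ingredients have precedents. Simulating a Gaussian experiment from smoothed statistics is standard at a fixed sample size (Le Cam, 1985; Nussbaum, 1996). Greenshtein (1996) compares sequential experiments in the case of zero deficiency. That a small fraction of extra observations can be fabricated is known from Le Cam (1974) and Axelrod et al. (2020). Truncated variances improve Gaussian approximation under two moments in Friedman et al. (1966) and Major (1979). To our knowledge, the online approximation in total variation over an infinite horizon, with unknown drift and optimal clock, is new, as is the uniform converse.

### 1.2 Structure of this paper

Section 2 fixes notation. Section 3 states the approximation theorem, Section 4 the results on power, and Section 5 the construction. The supplementary Sections S1 and S2 contain all proofs.

## 2 Preliminaries

**Notation.** The observations $X_1,X_2,\dots$ are i.i.d. with law $P$. The $\sigma$-algebra $\mathcal G_n$ is generated by $X_1,\dots,X_n$ and by independent auxiliary randomness. We write $\mathcal L$ for laws, $\mathrm{TV}$ for total variation, and $\Phi$ for the standard normal distribution function. The squared Hellinger distance is $H^2=\int(\sqrt p-\sqrt q)^2$. The distance $d_{\mathrm{BL}}$ is the largest difference of expectations over $1$-Lipschitz functions bounded by $1$.

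Except in Section 5.2, $P$ is a law on $\mathbb R$ with mean $\mu_P$ and variance $\sigma_P^2\in(0,\infty)$. With $\xi=(X_1-\mu_P)/\sigma_P$, put
$$\Lambda_P(x)=\mathbb E_P\Big[\xi^2\Big(1\wedge\frac{|\xi|}x\Big)\Big],\qquad \sigma_P^2(n)=\sigma_P^2\,\mathbb E_P[\xi^2\wedge n],\qquad J_P(n)=\frac n{\sigma_P^2(n)}.$$
We call a class $\mathcal P$ *uniformly square integrable* if $\sup_{P\in\mathcal P}\Lambda_P(x)\to0$ as $x\to\infty$. This is equivalent to uniform integrability of $\xi^2$, and it holds for every singleton.

**Asymptotic e-processes.** The following definition is from Massiani et al. (2026).

**Definition 2.1.** Let $(E_{m,n})$ be nonnegative and adapted, for each $m$, to a filtration $(\mathcal F_{m,n})_n$. Put $E_{m,\infty}=\limsup_nE_{m,n}$, and let $r_m\in\mathbb N\cup\{\infty\}$. Then $E$ is an *$r$-asymptotic e-process* ($r$-AEP) for $\mathcal P_0$ if
$$\limsup_{m\to\infty}\sup_{P\in\mathcal P_0}\mathbb E_P[E_{m,\nu_m}\wedge x]\le1$$
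for every $x<\infty$ and all stopping times $\nu_m\le r_m$. It is a *strongly* $r$-asymptotic e-process ($r$-SAEP) if this also holds for $x=\infty$.

We assume $\mathcal F_{m,n}\subset\mathcal G_{m\vee n}$, so that $m$ is a burn-in. The *rejection time* of $E$ at level $\alpha\in(0,1)$ is
$$\tau_m=m\vee\inf\{n\le r_m:E_{m,n}\ge1/\alpha\},\qquad\inf\emptyset=\infty.$$
Its type II error at time $n$ is $P[\tau_m>n]$.

**The Gaussian experiment.** Under $\mathbb W_\theta$, the process $W_t-\theta t$ is a standard Brownian motion and $U$ is an independent uniform variable. A *Gaussian stopping time* is a stopping time $T=T(U,W)$ of the filtration $\mathcal H_t=\sigma(U,W_s:s\le t)$. It is a *Gaussian test of level $\alpha$* if $\mathbb W_0[T<\infty]\le\alpha$. A *Gaussian e-process* is a nonnegative progressive functional $M_t(W)$ such that $\mathbb E_{\mathbb W_0}[M_T]\le1$ for all finite Gaussian stopping times $T$.

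## 3 Brownian transforms

**Definition 3.1.** A *transform* consists of a continuous process $(Z_t)_{t\ge0}$ and a nondecreasing sequence $t_n\to\infty$ such that $t_n$ and $Z_{\cdot\wedge t_n}$ are $\mathcal G_n$-measurable. It has *error at most $\delta$ at $P$*, for drift $\theta$, information time $J$ and burn-in $m$, if the following hold:

1. There are nondecreasing finite Gaussian stopping times $(T_n)$ such that the law of $(Z,(t_n))$ under $P$ is within $\delta$ in total variation of the law of $(W,(T_n))$ under $\mathbb W_\theta$.
2. $P[\exists n\ge m:t_n<J(n)]\le\delta$.

The first condition says that $Z$ is nearly a Brownian motion with drift, and that the clock does not anticipate it. The second says that the clock is never late.

**Theorem 3.2.** There are a universal constant $C$ and transforms $(Z^m,t^m)$, $m\ge1$, with the following property. At every $P$ with finite positive variance, $(Z^m,t^m)$ has error at most
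$$\delta_m(P)=C\,\Lambda_P(m^{1/40})^{1/2}$$
for drift $\mu_P$, information time $J_P$ and burn-in $m$.

The transforms use no information about $P$. Their error vanishes for every $P$, and uniformly on every uniformly square integrable class. When a bound on the variance is known, they also produce a Gaussian sample.

**Corollary 3.3.** For each $\bar\sigma>0$ and $m$ there are $\mathcal G_{m\vee n}$-measurable variables $Y_n$, $n\ge1$, such that, whenever $0<\sigma_P\le\bar\sigma$,
$$\mathrm{TV}\big(\mathcal L_P(Y_1,Y_2,\dots),\ \mathcal N(\mu_P,\bar\sigma^2)^{\otimes\infty}\big)\le2\delta_m(P).$$

The corollary can be applied to each of finitely many independent streams. Any adaptive experiment designed for Gaussian arms can then be run on arms with bounded variance, after $m$ initial draws per arm. The law of its entire transcript changes by at most the sum of the errors.

Some control of the tails is unavoidable, as a two-point argument in the style of Bahadur and Savage shows.

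**Proposition 3.4.** Let $w\in(0,1]$ and $p=w/(50m)$. Let $P_0=\mathcal N(0,1)$, and let $P_1$ be the mixture of $P_0$ with an atom of mass $p$ at $\sqrt{w/p}$. If a transform has error at most $\delta$ at both laws, for drift $\mu_P$, information time $J_P$ and burn-in $m$, then $\delta\ge w/160$.

## 4 The power of asymptotic e-processes

### 4.1 Transfer of Gaussian procedures

**Theorem 4.1.** Suppose that $(Z^m,t^m)$ has error at most $\delta_m\to0$ at every $P\in\mathcal P$, for drift $\theta_P$, information time $J_P$ and burn-in $m$. Let $\mathcal P_0=\{P\in\mathcal P:\theta_P=0\}$.

(i) Let $T$ be any Gaussian stopping time. With a fresh uniform variable $U$, put $\tau=\inf\{n\ge m:T(U,Z^m)\le t^m_n\}$. Then $\tau$ is a $\mathcal G$-stopping time, and for all $P\in\mathcal P$ and $n\ge m$,
$$P[\tau<\infty]\le\mathbb W_{\theta_P}[T<\infty]+\delta_m,\qquad P[\tau\le n]\ge\mathbb W_{\theta_P}[T\le J_P(n)]-2\delta_m.$$

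(ii) For any Gaussian e-processes $M^m$, the process $E_{m,n}=M^m_{t^m_n}(Z^m)$ is an $\infty$-AEP for $\mathcal P_0$ and the filtrations $\mathcal F_{m,n}=\sigma(t_0^m,\dots,t_n^m,Z^m_{\cdot\wedge t_n^m})$.

No regularity is required of $T$ or $M^m$. Likewise, a Gaussian $(1-\alpha)$-confidence sequence evaluated on $Z^m$ covers $\theta_P$ at all times with probability at least $1-\alpha-\delta_m$. The guarantees for tests and confidence sequences do not depend on a filtration. Part (ii) concerns stopping rules based on the output of the transform.

### 4.2 The attainable power functions

Let $P_0$ have mean zero and variance $\sigma^2\in(0,\infty)$. For $x\ge1$, let $X^{[x]}$ be $X$ clipped to the interval $[-\sigma^2\sqrt x/8,\ \sigma^2\sqrt x/8]$. Define
$$g_x=\frac{X^{[x]}-\mathbb E_{P_0}[X^{[x]}]}{\mathbb E_{P_0}[XX^{[x]}]},\qquad \frac{\mathrm dP_h}{\mathrm dP_0}=1+h\,g_{1/h^2}\quad(0<|h|\le h_0).\tag{1}$$
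For $h_0\le1$ small enough, these densities lie in $[1/2,3/2]$. The family $(P_h)_{|h|\le h_0}$ is then uniformly square integrable, and $P_h$ has mean $h$.

**Theorem 4.2.** Let $\alpha\in(0,1)$.

(i) *Attainment.* Let $T_m$ be Gaussian tests of level $\alpha$. There is a process $E$ that, for every uniformly square integrable $\mathcal P$, is an $\infty$-SAEP for $\{P\in\mathcal P:\mu_P=0\}$ and the filtrations $\mathcal G_{m\vee n}$, and satisfies
$$\liminf_{m\to\infty}\ \inf_{P\in\mathcal P}\ \inf_{n\ge m}\Big(P[\tau_m\le n]-\mathbb W_{\mu_P}[T_m\le J_P(n)]\Big)\ge0.$$

(ii) *Converse.* Let $P_0$ have mean zero and finite positive variance. Let $E$ be an $r$-AEP for $\{P_0\}$, with any $r$. There are Gaussian tests $T_m$ of level $\alpha$ such that
$$\limsup_{m\to\infty}\ \sup_{|h|\le h_0}\ \sup_{n\ge m}\Big(P_h[\tau_m\le n]-\mathbb W_h[T_m\le J_{P_h}(n)]\Big)\le0.$$

Thus, along the family (1), every asymptotic e-process is matched by a Gaussian test applied to $Z^m$. This includes processes that are tailored to $P_0$. Since the suprema are inside the limit, the theorem covers effects of every order of magnitude at once.

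### 4.3 The optimal type II error for small effects

For $z\in\mathbb R$ and small $\mu\ne0$, put
$$t^*_z(\mu)=\mu^{-2}\Big(\sqrt{2\log\log(1/|\mu|)}+z\Big)^2,\qquad N_z(P)=\min\{n:J_P(n)\ge t_z^*(\mu_P)\}.$$
The worst type II error at this sample size, as the effect vanishes, is
$$\beta_m(z)=\lim_{\eta\downarrow0}\ \sup\big\{P[\tau_m>m\vee N_z(P)]:P\in\mathcal P,\ 0<|\mu_P|\le\eta\big\}.$$

**Corollary 4.3.** Let $\mathcal P$ be uniformly square integrable and contain a family $(P_h)_{|h|\le h_0}$ as in (1). Every $r$-AEP for $\{P\in\mathcal P:\mu_P=0\}$ satisfies
$$\liminf_{m\to\infty}\beta_m(z)\ge(1-\alpha)\Phi(-z).$$
There is one $\infty$-SAEP for which $\beta_m(z)\to(1-\alpha)\Phi(-z)$ for all $z$.

This is an anytime-valid analogue of the fixed-sample power formula. The leading iterated logarithm goes back to Farrell (1964).

**Discussion.** Multiplying the clock by $1+\varepsilon$ shifts $z$ by about $\varepsilon\sqrt{\log\log(1/|\mu|)/2}$. A clock that is only right to first order would therefore not give Theorem 4.2. For the same reason, $J_P(n)$ cannot be replaced by $n/\sigma_P^2$ in the converse when $\mathbb E_{P_0}[(\xi^2-n)^+]\sqrt{\log\log n}\to\infty$.

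## 5 Construction

### 5.1 The transform for the mean

Fix $m$. For $j\ge0$, let $n_j=2^{j+1}\lceil\sqrt m\rceil$, and call $D_j=\{n_j+1,\dots,2n_j\}$ the $j$-th *epoch*.

Let $\hat c$ and $\hat s$ be the empirical mean and standard deviation of the first $n_0$ observations, with $\hat s$ replaced by $1$ if it vanishes. We replace each later $X_i$ by $(X_i-\hat c)/\hat s$ and build a path $Z'$ as described below. If $t_n'$ is its duration after $n$ observations, the output is
$$Z_t=\hat c\,t+\hat s^{-1}Z'_{\hat s^2t},\qquad t_n=t'_n/\hat s^2.$$

The path $Z'$ starts at zero and is extended in stages $j=2,3,\dots$. In stage $j$, write $n=n_j$.

1. **Threshold.** Let $\hat v_j(\lambda)$ be the average of $X_i^2\mathbf 1\{\lambda^4\sqrt n<|X_i|\le\sqrt n\}$ over the first half of $D_{j-2}$. Let $\hat\lambda_j$ be the smallest $\lambda\in\{1,\frac12,\frac14,\dots\}$ with $\lambda\ge n^{-1/20}$ and $\hat v_j(\lambda)^2\le\lambda$. The value $1$ always qualifies. With $\lambda_1=0$, set
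$$\lambda_j=\hat\lambda_j\vee2^{-1/8}\lambda_{j-1},\qquad u_j=\lambda_j^4\sqrt n.$$
Then $u_j\ge u_{j-1}$. An observation in $D_j$ belongs to the *bulk* if $|X_i|\le u_j$, and to the *tail* otherwise.

2. **Pilots.** On the second half of $D_{j-2}$, let $c_j$ be the average of the $X_i$. Let $s_j^2$ be the empirical variance of the $X_i\mathbf 1\{|X_i|\le u_j\}$ on that half, clipped to $[1/4,4]$.

3. **Tail correction.** Let $d_j$ be the average of $X_i\mathbf 1\{|X_i|>u_j\}$ over $D_{j-1}$.

4. **Advance.** At time $n+1$, append a simulated Brownian motion with drift $c_j$ and duration $21\lambda_jn$.

5. **Blocks.** Let $b=\lceil\lambda_jn\rceil$, $K=\lfloor n/b\rfloor-1$ and $\Delta=b/s_j^2$. For $k=1,\dots,K$, do the following at time $n+(k+1)b$. Let $\bar X_k$ be the average of the $k$-th group of $b$ consecutive bulk observations of $D_j$, or zero if that group is not yet complete. Append an independent Brownian bridge with duration $\Delta$ and total increment
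$$\Delta(\bar X_k+d_j)+\lambda_j\sqrt\Delta\,G_k,$$
where the $G_k$ are fresh standard normal variables.

**Discussion.** Over an infinite horizon, the squared Hellinger errors of the stages must be summable. The smoothed bulk averages are nearly Gaussian, and the advance removes the delay caused by blocking.

The difficulty lies in the tail, whose variance $v$ need not be summable over the stages. We therefore release the tail one epoch late, and spread it evenly over all blocks of the next stage. It is then independent of the earlier output. It acts as a small random shift in a single direction, which costs $v^2$ instead of $v$. The threshold rule balances this cost against the others.

### 5.2 Estimated nuisance parameters

Now let the observations take values in a standard Borel space. Let $\hat\theta_n$ and $\hat\sigma_n>0$ be arbitrary estimators of a real parameter $\theta_P$ and a scale $\sigma_P>0$. Put
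$$\rho_P(n)=d_{\mathrm{BL}}\Big(\mathcal L_P\big(\sqrt n(\hat\theta_n-\theta_P)/\sigma_P\big),\mathcal N(0,1)\Big)+\mathbb E_P\big[1\wedge|\hat\sigma_n^2/\sigma_P^2-1|\big].$$

**Theorem 5.1.** (i) Suppose that $\sup_{P\in\mathcal P}\rho_P(n)=O((\log n)^{-4})$. Then there are transforms with error $O((\log m)^{-1/8})$, uniformly on $\mathcal P$, for drift $\theta_P$, information time $n/\sigma_P^2$ and burn-in $m$. In particular, Theorem 4.1 applies.

(ii) Let $(P_h)_{|h|\le h_0}$, with $h_0\le 1$, have densities $p_h$ with respect to $P_0$, and let $\theta_{P_h}=h$. Suppose that, for some $\kappa>0$ and some $g$ with $\mathbb E_{P_0}[g^2]=\sigma_{P_0}^{-2}$,
$$\|\sqrt{p_h}-1-hg/2\|_{L_2(P_0)}\le C|h|^{1+\kappa},\qquad|\sigma^2_{P_h}-\sigma^2_{P_0}|\le C|h|^\kappa.$$
Then the conclusion of Theorem 4.2(ii) holds with $n/\sigma_{P_h}^2$ in place of $J_{P_h}(n)$.

Part (i) covers asymptotically linear estimators whose standardized influence function has a uniformly bounded moment of order above two. It suffices that the standardized remainder $R_n$ has $\mathbb E_P[1\wedge|R_n|]=O((\log n)^{-4})$, and that the variance estimator has the same rate. The condition on $g$ in part (ii) says that the estimator is efficient and the submodel is least favourable.

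## 6 Conclusion

For testing a mean under finite variance, the power of asymptotic e-processes is that of Brownian motion observed up to time $J_P(n)$. One algorithm realizes this correspondence for all distributions and all Gaussian procedures.

The results are limited to i.i.d. data and a real parameter. The algorithm is randomized, and its exponents were chosen to keep the proof short, so the error bound is not useful at practical sample sizes. The optimal rate in $m$ and an extension to dependent data remain open.

## References

- Adusumilli, K. (2023). Optimal tests following sequential experiments. arXiv:2305.00403.
- Axelrod, B., Garg, S., Sharan, V. and Valiant, G. (2020). Sample amplification: increasing dataset size even when learning is impossible. *ICML*.
- Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* 27.
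- Bibaut, A., Kallus, N. and Lindon, M. (2022). Near-optimal non-parametric sequential tests and confidence sequences with possibly dependent observations. arXiv:2212.14411.
- Cho, B., Dwivedi, R. and Kallus, N. (2026). GAAVI: global asymptotic anytime valid inference for the conditional mean function. arXiv:2602.08096.
- Chugg, B., Gauthier, E., Jordan, M. I., Ramdas, A. and Waudby-Smith, I. (2026). Post-hoc large-sample statistical inference. arXiv:2603.08002.
- Farrell, R. H. (1964). Asymptotic behavior of expected sample size in certain one sided tests. *Ann. Math. Statist.* 35.
- Friedman, N., Katz, M. and Koopmans, L. H. (1966). Convergence rates for the central limit theorem. *Proc. Natl. Acad. Sci. USA* 56.
- Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. *Ann. Probab.* 38.
- Greenshtein, E. (1996). Comparison of sequential experiments. *Ann. Statist.* 24.
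- Hirano, K. and Porter, J. (2023). Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits. arXiv:2302.03117.
- Itô, K. and McKean, H. P. (1965). *Diffusion Processes and their Sample Paths*. Springer.
- Kabanov, Yu. M., Liptser, R. Sh. and Shiryaev, A. N. (1977). On the question of absolute continuity and singularity of probability measures. *Math. USSR-Sb.* 33.
- Kallenberg, O. (2021). *Foundations of Modern Probability*, 3rd ed. Springer.
- Le Cam, L. (1974). On the information contained in additional observations. *Ann. Statist.* 2.
- Le Cam, L. (1979). A reduction theorem for certain sequential experiments II. *Ann. Statist.* 7.
- Le Cam, L. (1985). Sur l'approximation de familles de mesures par des familles gaussiennes. *Ann. Inst. H. Poincaré Probab. Statist.* 21.
- Major, P. (1979). An improvement of Strassen's invariance principle. *Ann. Probab.* 7.
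- Massiani, P.-F., Schulze, S. and Mollenhauer, M. (2026). Asymptotic e-processes. arXiv:2604.19353.
- Mathis, C. and Waudby-Smith, I. (2026). Confidence horizons. arXiv:2608.03889.
- Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. *Ann. Statist.* 24.
- Ramdas, A., Ruf, J., Larsson, M. and Koolen, W. (2022). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.
- Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.* 41.
- Siegmund, D. (1985). *Sequential Analysis*. Springer.
- Waudby-Smith, I., Arbour, D., Sinha, R., Kennedy, E. H. and Ramdas, A. (2024). Time-uniform central limit theory and asymptotic confidence sequences. *Ann. Statist.* 52.
- Waudby-Smith, I., Kennedy, E. H. and Ramdas, A. (2026). Distribution-uniform anytime-valid sequential inference and the Robbins–Siegmund distributions. arXiv:2311.03343.

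## S1 Proofs

### S1.1 Proofs for Section 3

**Proof of Theorem 3.2.** Write $\Lambda=\Lambda_P(m^{1/40})$, and let $C$ denote universal constants. Since $\mathbb E[\xi^2;|\xi|\ge\frac12]\ge\frac34$, we have $\Lambda_P(x)\ge3/(8x)$ for $x\ge1$. The claim is trivial unless $\Lambda$ is below a small universal constant. We may therefore assume that $\Lambda$ is small, and hence that $m$ is large.

*Step 0: normalization.* Consider the averages of $\xi_i$ and $\xi_i^2$ over $i\le n_0$. Split $\xi_i^2$ at $|\xi_i|=\sqrt{n_0}$. Chebyshev's inequality for the lower part and Markov's for the upper part give
$$P\big[|\overline{\xi^2}-1|>\tfrac18\big]\le C\Lambda_P(\sqrt{n_0}).$$
Also $P[|\bar\xi|>\frac14]\le16/n_0$. Hence, outside an event of probability $C\Lambda$, the normalized observations have mean $\mu\in[-1,1]$ and variance $\sigma^2\in[\frac12,2]$, given $(\hat c,\hat s)$.

We condition on such a value of $(\hat c,\hat s)$. We write $X$ for a normalized observation and $\sigma^2(n)$ for its truncated variance. Then $\mathbb E X^2\le3$, and $\sigma^2(n)\ge\frac14$ for $n\ge n_0$. As $|X|\le1+\sqrt2|\xi|$, we have $\mathbb E[X^2(1\wedge|X|/x)]\le C\Lambda_P(x)$ for $x\ge1$. Put
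$$a(x)=\mathbb E\Big[X^2\Big(\frac{|X|}{\sqrt x}\wedge\frac{\sqrt x}{|X|}\Big)\Big],\qquad a_j=a(n_j).\tag{2}$$
Summing two geometric series inside the expectation gives
$$\sum_ja_j\le C\,\mathbb E\big[X^2(1\wedge|X|/\sqrt{n_0})\big]\le C\Lambda.$$

*Step 1: the thresholds.* Let $v_j(\lambda)=\mathbb E[X^2;\lambda^4\sqrt{n_j}<|X|\le\sqrt{n_j}]$. We claim that
$$\sum_{j\ge2}\mathbb E\big[\lambda_j+v_j(\lambda_j)^2\big]\le C\Lambda.\tag{3}$$
If $\hat\lambda_j=2\lambda$, then by minimality either $\lambda<n_j^{-1/20}$ or $\hat v_j(\lambda)>\sqrt\lambda$. Thus
$$\hat\lambda_j\le2n_j^{-1/20}+2\sum_{\ell\ge1:\ 2^{-\ell}\ge n_j^{-1/20}}2^{-\ell/2}\,\hat v_j(2^{-\ell}).$$
A given value of $|X|$ contributes to $v_j(2^{-\ell})$ for at most $8\ell$ indices $j$. In the range of the sum, it contributes only if it exceeds $n_0^{3/10}$. Therefore
$$\sum_j\mathbb E\hat\lambda_j\le Cn_0^{-1/20}+C\,\mathbb E[X^2;|X|>n_0^{3/10}]\le C\Lambda.$$
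Since $\lambda_j\le\sum_{i\le j}2^{-(j-i)/8}\hat\lambda_i$, the same bound holds for $\sum_j\mathbb E\lambda_j$.

Next, split $\hat v_j$ into the layers $16^{-\ell-1}<|X|/\sqrt{n_j}\le16^{-\ell}$, $\ell\ge0$. It is an average of $n_j/8$ terms, so the part from layer $\ell$ has variance at most $8\cdot16^{-\ell}a_j$. Minkowski's inequality gives
$$\mathbb E\sup_{\ell}|\hat v_j(2^{-\ell})-v_j(2^{-\ell})|^2\le Ca_j.$$
Now $v_j(\lambda_j)\le v_j(\hat\lambda_j)$ and $\hat v_j(\hat\lambda_j)^2\le\hat\lambda_j$. Hence $\mathbb E v_j(\lambda_j)^2\le2\mathbb E\hat\lambda_j+Ca_j$, which proves (3).

*Step 2: the bulk.* Fix a stage and drop the index $j$. Let $p=P[|X|>u]$. Let $\mu_B$ and $\sigma_B^2$ be the mean and variance of $X$ given $|X|\le u$. Since $p\le3/(\lambda^8n)$ and $n\ge\lambda^{-20}$,
$$p\le3n^{-3/5},\qquad p\le3\lambda^{12},\qquad\sqrt n\,p\le3\lambda^2.\tag{4}$$
As $\mathbb E[X^2;|X|>u]\le C\Lambda$ is small, we have $|\mu_B|\le2$ and $\sigma_B^2\in[\frac14,4]$.

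The variance of $X\mathbf 1\{|X|\le u\}$ differs from $\sigma_B^2$ by at most $Cp$. Its empirical version has mean absolute error at most $Cu/\sqrt n=C\lambda^4$. The second half of $D_{j-2}$ is independent of $\lambda$. Hence
$$\mathbb E\big[|s^2-\sigma_B^2|\,\big|\,\lambda\big]\le C\lambda^4,\qquad\mathbb E\big[n(c-\mu)^2\,\big|\,\lambda\big]\le16.\tag{5}$$

*Step 3: decoupling.* List the bulk observations of $D_j$ in order. Continue the list with fictitious independent draws from the law of $X$ given $|X|\le u_j$, and call the result $\mathbf Y_j$. Conditionally on the earlier epochs and stages, $\mathbf Y_j$ is i.i.d. and independent of the *tail record* $(X_i\mathbf 1\{|X_i|>u_j\})_{i\in D_j}$.

Modify the algorithm so that it always takes its groups from $\mathbf Y_j$. This changes the output only if some $D_j$ contains more than $b$ tail observations. By Markov's inequality, (4) and (3), that has probability at most $\sum_j3\mathbb E\lambda_j^{11}\le C\Lambda$. From now on we study the modified algorithm.

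Let $\mathcal C_j$ be generated by the data up to the end of $D_{j-2}$, and by the sequences $\mathbf Y_i$ and the simulated variables of the stages $i<j$. The output of those stages is $\mathcal C_j$-measurable, and so are $\lambda_j$, $s_j$ and $c_j$.

For $j\ge3$, the inequality $u_j\ge u_{j-1}$ makes $d_j$ a function of $u_j$ and the tail record of $D_{j-1}$. For $j=2$, the epoch $D_1$ is independent of $\mathcal C_2$. In both cases, given $\mathcal C_j$, the variable $d_j$ is an average of $n_j/2$ independent copies of $X\mathbf 1\{|X|>u_j\}$, and it is independent of $\mathbf Y_j$.

*Step 4: one stage.* Suppose that stage $j$ fills the time interval $[\varsigma_j,\varsigma_j+\ell_j]$. Standardize its output as
$$B_j(x)=\ell_j^{-1/2}\big(Z'_{\varsigma_j+x\ell_j}-Z'_{\varsigma_j}-\mu x\ell_j\big),\qquad0\le x\le1.$$
Let $H_j$ be the Hellinger distance between $\mathcal L(B_j\mid\mathcal C_j)$ and Wiener measure. We work conditionally on $\mathcal C_j$.

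The path $B_j$ is a fixed function of three independent objects: the advance, the standardized block increments $\zeta_k$, and the standardized bridges. The increments are
$$\zeta_k=\zeta_k^0+\frac V{\sqrt K},\qquad\zeta^0_k=\frac{\sqrt b(\bar X_k-\mu_B)}s+\lambda G_k,\qquad V=\sqrt{K\Delta}\,(d+\mu_B-\mu).$$
The path would be exactly Brownian if the advance had drift $\mu$ and $\zeta\sim\mathcal N(0,I_K)$. We bound three contributions to $H_j^2$. If $K=0$, only the first is present.

(a) *The advance.* Its Kullback–Leibler divergence from the target is $21\lambda n(c-\mu)^2/2$.

(b) *The bulk.* The $\zeta_k^0$ are i.i.d. By the mean central limit theorem in Section S2, the law of $\sqrt b(\bar X_k-\mu_B)/s$ is within $Cu/\sqrt b\le C\lambda^{7/2}$ of $\mathcal N(0,\sigma_B^2/s^2)$ in $d_{\mathrm{BL}}$. Lemma S2.1 and $K\le1/\lambda$ give
$$H^2\big(\mathcal L(\zeta^0),\mathcal N(0,I_K)\big)\le CK\big(\lambda^{5/2}+\lambda^2+|s^2-\sigma_B^2|\big)\le C\big(\lambda+|s^2-\sigma_B^2|/\lambda\big).$$

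(c) *The tail.* The variable $V$ is independent of $\zeta^0$. Once $\zeta^0$ is replaced by a standard Gaussian vector, rotation invariance leaves $H^2(\mathcal L(G+V),\mathcal L(G))$, with $G$ standard normal.

Let $V'$ be $V$ with the observations beyond $\pm\sqrt n$ set to zero. Then $P[V\ne V']\le nP[|X|>\sqrt n]\le a_j$. We have $\mu=(1-p)\mu_B+\mathbb E[X;|X|>u]$ and $K\Delta\le4n$. So, by (4),
$$|\mathbb EV'|\le2\sqrt n\big(p|\mu_B|+\mathbb E[|X|;|X|>\sqrt n]\big)\le C(\lambda^2+a_j).$$
The formula for the fourth moment of an average gives
$$\mathbb E(V'-\mathbb EV')^4\le C\big(v_j(\lambda)^2+n^{-1}\mathbb E[X^4;|X|\le\sqrt n]\big)\le C\big(v_j(\lambda)^2+a_j\big).$$
As $a_j\le3$, Lemma S2.2 bounds this contribution by $C(\lambda+a_j+v_j(\lambda)^2)$.

Combining (a)–(c) with (5) and (3), we obtain
$$\sum_{j\ge2}\mathbb EH_j^2\le C\Lambda.\tag{6}$$

*Step 5: all stages.* Put $\gamma_0=(\hat c,\hat s)$ and $\gamma_j=(\lambda_j,s_j)$. For fixed $P$, the output $(Z,(t_n))$ is a function of the sequence
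$$\gamma_0,\ \gamma_2,\ B_2,\ \gamma_3,\ B_3,\ \dots$$
Define a law $Q$ for this sequence as follows. Each $\gamma$-coordinate keeps its conditional law given the preceding coordinates. Each $B_j$ is a standard Brownian motion independent of the preceding coordinates.

All coordinates before $B_j$ are $\mathcal C_j$-measurable. By convexity of $H^2$, the bound (6) remains true when we condition on these coordinates instead of $\mathcal C_j$. Apply Lemma S2.3 given each good value of $\gamma_0$, and add the exceptional probabilities from Steps 0 and 3. The law of the output is then within $C\sqrt\Lambda$ of its law under $Q$.

We can realize $Q$ in the Gaussian experiment with drift $\mu_P$. Split $U$ into independent uniform variables, and use one of them to draw each $\gamma_j$ from its kernel. The coordinates $\gamma_0,\gamma_2,\dots,\gamma_j$ determine the time interval of stage $j$ in the original units. Take for $B_j$ the standardized increment of $W_t-\mu_Pt$ over that interval. By induction, the start of the interval is a Gaussian stopping time at which $\gamma_j$ is known. The strong Markov property shows that the sequence has law $Q$. The resulting path is $W$, and every clock value is a Gaussian stopping time. This proves the first condition of Definition 3.1.

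*Step 6: the clock.* By (3), (5) and Markov's inequality, with probability at least $1-C\Lambda$ all stages satisfy $\lambda\le\frac12$ and $s^2\le\sigma_B^2+\lambda/8$. On this event $u+1\le\sigma\sqrt n$, and so
$$\sigma_B^2\le\frac{\sigma^2(n)}{1-p}\le(1+\lambda/2)\,\sigma^2(n).$$
Hence $s^2\le(1+\lambda)\sigma^2(n)$.

After $i\ge1$ observations of $D_j$, at least $i/b-2$ blocks have been released, and $b\le2\lambda n$. The duration produced so far in this stage is therefore at least
$$21\lambda n+\frac{(1-\lambda)(i-2b)^+}{\sigma^2(n)}\ \ge\ 21\lambda n+\frac{i-5\lambda n}{\sigma^2(n)}\ \ge\ \frac i{\sigma^2(n)}+\lambda n.$$
Let $N\ge m$ lie in $D_j$. Summing over the stages, and using that $\sigma^2(\cdot)$ is nondecreasing,
$$t'_N\ge\frac{N-n_2}{\sigma^2(N)}+\lambda_jn_j\ge\frac N{\sigma^2(N)}-16n_0+(m/2)^{19/20}\ge\frac N{\sigma^2(N)}.$$
In the original units this reads $t_N\ge J_P(N)$. ∎

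**Proof of Corollary 3.3.** Put $Y_n=\bar\sigma^2(Z^m_{n/\bar\sigma^2}-Z^m_{(n-1)/\bar\sigma^2})$ if $t^m_{m\vee n}\ge n/\bar\sigma^2$, and $Y_n=0$ otherwise. Since $J_P(n)\ge n/\bar\sigma^2$, the first case applies to all $n$ with probability at least $1-\delta_m(P)$. Under $\mathbb W_{\mu_P}$ these rescaled increments are i.i.d. $\mathcal N(\mu_P,\bar\sigma^2)$. ∎

**Proof of Proposition 3.4.** The law $P_1$ has mean $w/\sqrt{50m}$ and variance at most $2$. The event $A=\{t_m\ge m/2,\ Z_{m/2}>0\}$ lies in $\mathcal G_m$, so $P_1[A]-P_0[A]\le mp=0.02w$. On the other hand, $P_0[A]\le\frac12+\delta$ and
$$P_1[A]\ge\Phi(w/10)-2\delta\ge\tfrac12+0.039w-2\delta.$$
Hence $3\delta\ge0.019w$. ∎

### S1.2 Proofs for Section 4

**Proof of Theorem 4.1.** (i) The event $\{T(U,Z^m)\le t_n^m\}$ is determined by $U$, $t^m_n$ and the stopped path. Thus $\tau$ is a stopping time. We have $\{\tau<\infty\}=\{T<\infty\}$, and $\tau\le n$ whenever $T\le J_P(n)\le t_n^m$. Both bounds now follow from Definition 3.1.

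(ii) Fix $m$ and $P\in\mathcal P_0$. Every stopping time of $\mathcal F_{m,\bullet}$ has the form $\nu(Z^m,t^m)$, where $\nu$ is a stopping time of the corresponding canonical filtration.

Evaluate such a $\nu$ at the pair $(W,(T_n))$ of Definition 3.1. Then $\{\nu=n\}\in\mathcal H_{T_n}$. So, if $\nu$ is finite, $T_\nu$ is a finite Gaussian stopping time and $\mathbb E_{\mathbb W_0}[M^m_{T_\nu}]\le1$. A bound of this kind for all finite stopping times extends to infinite ones, with the $\limsup$ convention (Ramdas et al., 2022, Lemma 6).

Finally, $E_{m,\nu}\wedge x$ is a functional of the pair with values in $[0,x]$. Hence $\mathbb E_P[E_{m,\nu}\wedge x]\le1+x\delta_m$. ∎

Both converses rest on the next proposition. Write $R(x,y)=\sqrt{x/y}\vee\sqrt{y/x}$, and write $\|\cdot\|$ for the $L_2$ norm under the null. From here on, constants $c,C>0$ may depend on the model.

**Proposition S1.1.** Let $(P_h)_{|h|\le h_0}$, with $h_0\le1$, have densities $p_h$ with respect to $P_0$. Suppose that a function $a>0$ on $[1,\infty)$, $P_0$-centered functions $(g_x)_{x\ge1}$ and numbers $J_h(n)$ satisfy the following conditions.

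- (A) $a(x)\le a(y)R(x,y)$ and $\sum_ja(2^j)<\infty$.
- (B) $|g_x|\le C\sqrt x$, $\ \mathbb E_{P_0}g_x^4\le Cxa(x)$ and $\|g_x-g_y\|^2\le Ca(y)R(x,y)$. Moreover, $\|g_x\|$ is bounded and has a positive limit as $x\to\infty$.
- (C) $\|\sqrt{p_h}-1-hg_{1/h^2}/2\|^2\le Ch^2a(1/h^2)$ for $h\ne0$.
- (D) $J_h(n)\ge c_0n$ for some $c_0>0$, and $J_h(n)/n\ge\|g_n\|^2-C(1+nh^2)\sqrt{a(n)}$.

Then, for every $r$-AEP for $\{P_0\}$, the conclusion of Theorem 4.2(ii) holds with $J_h$ in place of $J_{P_h}$.

**Proof.** Stop $E_{m,\bullet}$ when it first reaches $1/\alpha$, or else at $r_m$. Definition 2.1 with $x=1/\alpha$ gives $\limsup_mP_0[\tau_m<\infty]\le\alpha$. We build two Gaussian stopping times, one for weak signals and one for strong signals.

*Simulating the data.* Let $\varepsilon_i=\frac12\wedge a(i)^{1/4}$ and $f_i=(1-\varepsilon_i)g_i$. Embed the null laws of $f_1,f_2,\dots$ successively in $W$ by Skorokhod's method (Section S2). Call the durations $\varrho_i$, and put $S_n=\sum_{i\le n}\varrho_i$. Using $U$, draw $X_i^*$ from $P_0$ conditioned on $f_i$ being equal to the $i$-th embedded increment.

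Under $\mathbb W_0$ the pairs $(X_i^*,\varrho_i)$ are independent, and
$$X_i^*\sim P_0,\qquad\mathbb E_0\varrho_i=\|f_i\|^2,\qquad\mathbb E_0\varrho_i^2\le C\,\mathbb E_0f_i^4.$$
By the likelihood ratio identity, the pairs remain independent under $\mathbb W_h$. Their densities relative to their null laws are $\exp(hf_i(X_i^*)-h^2\varrho_i/2)$.

Let $\tau_m^*$ be $\tau_m$ evaluated on $X^*$, with independent auxiliary randomness. Put $T'_m=S_{\tau_m^*}$, with $S_\infty=\infty$. This is a Gaussian stopping time, and $\mathbb W_0[T'_m<\infty]=P_0[\tau_m<\infty]$.

Fix $n\ge m$. Write $a=a(n)$ and $L=(\log(1/a))^{3/2}$. By (A), $a\to0$ as $n\to\infty$.

*Weak signals: $nh^2\le L$.* Let $\lesssim$ denote inequality up to a factor $a^{-o(1)}$ that does not depend on $h$ or $i$. For $i\le n$, conditions (A) and (B) give
$$L\lesssim1,\qquad e^{|hf_i|}\le e^{C\sqrt L}\lesssim1,\qquad\mathbb E_0f_i^4+\mathbb E_0\varrho_i^2\le Cna.$$
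The density $p_h(X_i^*)$ defines a law of the $i$-th pair whose first marginal is $P_h$. Moreover,
$$\big|e^{hf_i/2-h^2\varrho_i/4}-1-hf_i/2\big|\le e^{|hf_i|}h^2(f_i^2+\varrho_i).$$
Compare $f_i$ with $g_i$, then $g_i$ with $g_n$, and then $g_n$ with $g_{1/h^2}$. For $h\ne0$, conditions (A)–(C) yield
$$H^2\big(\mathcal L_{\mathbb W_h}(X_i^*),P_h\big)\le\big\|e^{hf_i/2-h^2\varrho_i/4}-\sqrt{p_h}\big\|^2\lesssim h^4na+h^2\big(\varepsilon_i^2+a\sqrt{n/i}+aR(n,h^{-2})\big).$$
We have $\varepsilon_i^2\le\sqrt a\,(n/i)^{1/4}$ and $nh^2R(n,h^{-2})\le L^{3/2}$. So the sum over $i\le n$ is $\lesssim\sqrt a$. Therefore
$$P_h[\tau_m\le n]\le\mathbb W_h[\tau^*_m\le n]+o(1)\le\mathbb W_h[T'_m\le S_n]+o(1).\tag{7}$$
For $h=0$, (7) is immediate.

It remains to bound $S_n$. By (B), $\|g_i\|^2\le\|g_n\|^2+C\sqrt a\,(n/i)^{1/4}$. For $n/2\le i\le n$ and large $n$, we also have $\varepsilon_i\|g_i\|^2\ge ca^{1/4}$. As $\|f_i\|^2\le(1-\varepsilon_i)\|g_i\|^2$,
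$$\mathbb E_0S_n\le n\big(\|g_n\|^2+C\sqrt a-ca^{1/4}\big).$$
By the Cauchy–Schwarz inequality,
$$\mathbb E_h\varrho_i-\mathbb E_0\varrho_i\le\mathbb E_0[\varrho_i(e^{hf_i}-1)]\lesssim|h|\,\|\varrho_i\|\,\|f_i\|\lesssim\sqrt a.$$
Also $\mathrm{Var}_h(S_n)\le\sum_i\mathbb E_h\varrho_i^2\lesssim n^2a$. By (D), $J_h(n)-\mathbb E_hS_n\ge cna^{1/4}$ for large $n$. Chebyshev's inequality now gives $\mathbb W_h[S_n>J_h(n)]\lesssim\sqrt a$. With (7), we get
$$P_h[\tau_m\le n]\le\mathbb W_h[T'_m\le J_h(n)]+o(1).$$

*Strong signals: $nh^2>L$.* For large $m$, let $T''_m$ be the first time $t=c_02^j$, with $2^j\ge m/2$, at which
$$|W_t|\ge\sqrt{2t\log(1/a(2^j))}.$$
Its level is at most $\sum_{2^j\ge m/2}a(2^j)$, which tends to zero.

Take $j$ with $2^j\le n<2^{j+1}$. Then $t=c_02^j\le J_h(n)$. Under $\mathbb W_h$, the mean of $W_t/\sqrt t$ has absolute value at least $c\sqrt L$, while the threshold for $|W_t|/\sqrt t$ is $O(L^{1/3})$. Hence $\mathbb W_h[T''_m\le J_h(n)]=1-o(1)$.

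*Conclusion.* All $o(1)$ terms vanish as $m\to\infty$, uniformly in $h$ and $n\ge m$. Thus $T'_m\wedge T''_m$ has the required power. Its level $\alpha_m$ satisfies $\limsup_m\alpha_m\le\alpha$. We obtain $T_m$ by replacing it with $\infty$ on an independent event of probability $1-\alpha/(\alpha\vee\alpha_m)$, which tends to zero. ∎

**Proof of Theorem 4.2.** (i) Apply Theorem 4.1(i) to $T_m$ and the transforms of Theorem 3.2, and call the resulting stopping time $\tau_m$. Put $E_{m,n}=\alpha^{-1}\mathbf 1\{\tau_m\le n\}$. Under the null, its expectation at any random time is at most $1+\delta_m(P)/\alpha$. Its rejection time is $\tau_m$, so the power bound is that of Theorem 4.1(i).

(ii) We check (A)–(D) for the family (1). Let $a$ be given by (2), computed under $P_0$, and put $w(x)=\mathbb E[XX^{[x]}]$. Then $w(x)$ increases from $w(1)>0$ to $\sigma^2$.

Condition (A) follows from the definition of $a$ and the geometric sums in Step 0. It implies $\sqrt n\,a(n)\ge a(1)$.

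For (B), the bounds on $|g_x|$ and $\mathbb Eg_x^4$ are direct, and $\|g_x\|\to1/\sigma$. Both $\|X^{[x]}-X^{[y]}\|^2$ and $|w(x)-w(y)|$ are at most
$$\mathbb E\big[|X|\,(|X|\wedge C\sqrt{x\vee y});\ |X|>c\sqrt{x\wedge y}\big].$$
On this event, the integrand is bounded by both $CR(x,y)|X|^3/\sqrt y$ and $CR(x,y)|X|\sqrt y$. So the expectation is at most $Ca(y)R(x,y)$, which gives the bound on $\|g_x-g_y\|^2$.

Condition (C) follows from $|\sqrt{1+y}-1-y/2|\le y^2$ and the bound on $\mathbb Eg_x^4$.

For (D), note first that $\sigma_{P_h}^2\in[\sigma^2/2,3\sigma^2/2]$, which gives $J_{P_h}(n)\ge c_0n$. Let $q=\mathbb E[X^2\wedge n]$, which is bounded away from zero. Changing the truncation level by a bounded factor changes $q$ by at most $Ca(n)$. Likewise, $w(n)$ and $\mathbb E(X^{[n]})^2$ are within $Ca(n)$ of $q$. Hence $\|g_n\|^2\le1/q+Ca(n)$. Finally, $|p_h-1|\le C|h|(1+|X|)$ and $\mathbb E[|X|(X^2\wedge n)]\le\sqrt n\,a(n)$. Therefore
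$$\sigma_{P_h}^2(n)=\mathbb E\big[p_h\big((X-h)^2\wedge n\sigma_{P_h}^2\big)\big]\le q+C\big(a(n)+|h|+|h|\sqrt n\,a(n)\big)\le q+C(1+nh^2)\,a(n).$$
Taking reciprocals gives (D). ∎

**Proof of Corollary 4.3.** *Attainment.* Let $\psi(t)^2=2\log\log t+4\log\log\log t$. By Kolmogorov's test,
$$\pi_m=\mathbb W_0\big[\exists t\ge m:|W_t|\ge\sqrt t\,\psi(t)\big]\to0.$$
For large $m$, let $T_m=0$ with probability $\alpha-\pi_m$. Otherwise, let $T_m$ be the first such crossing time. This test has level $\alpha$. At $t=t_z^*(\mu)$, as $\mu\to0$,
$$\mathbb W_\mu[T_m>t]\le(1-\alpha+\pi_m)\,\Phi\big(\psi(t)-|\mu|\sqrt t\big)\to(1-\alpha+\pi_m)\Phi(-z).$$
Now apply Theorem 4.2(i).

*Lower bound.* We first show that every Gaussian test $T$ of level $\alpha$ satisfies
$$\limsup_{h\downarrow0}\mathbb W_h[T>t_z^*(h)]\ge(1-\alpha)\Phi(-z).\tag{8}$$
For $j\ge3$, let $q_j=\mathbb W_0[e^j/j<T\le e^j]$. If $j_1$ is the first index to which a value of $T$ contributes, then that value contributes to at most $C\log j_1$ indices. Thus $\sum_jq_j/\log j<\infty$, and so $q_j\le1/j$ for infinitely many $j$.

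Along these $j$, choose $h\downarrow0$ with $t_z^*(h)=e^j$. Then $y:=he^{j/2}=\sqrt{2\log j}+z+o(1)$. Under $\mathbb W_h$, the variable $G=e^{-j/2}W_{e^j}-y$ is standard normal. The likelihood ratio at time $e^j$ is $\exp(yG+y^2/2)$.

Fix $z'>z$. On $\{G\le-z'\}$, the likelihood ratio is at most $\exp((y-z')^2/2)=o(j)$. Hence
$$\mathbb W_h[e^j/j<T\le e^j,\ G\le-z']\to0.$$
Since $h^2e^j/j\to0$, the laws $\mathbb W_h$ and $\mathbb W_0$ are within $o(1)$ on $\mathcal H_{e^j/j}$. Moreover, $G$ is within $o(1)$ in probability of a variable independent of that $\sigma$-algebra. Therefore
$$\mathbb W_h[T>e^j/j,\ G\le-z']\ge(1-\alpha)\Phi(-z')-o(1).$$
Subtracting the two displays and letting $z'\downarrow z$ proves (8).

Along the family (1), $N_z(P_h)\to\infty$ as $h\to0$, and the increments of $J_{P_h}$ are bounded above for large $n$. For each $z'>z$ we thus have $J_{P_h}(N_z(P_h))\le t^*_{z'}(h)$ when $h$ is small. Theorem 4.2(ii) and (8) give $\liminf_m\beta_m(z)\ge(1-\alpha)\Phi(-z')$. Let $z'\downarrow z$. ∎

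### S1.3 Proofs for Section 5

**Proof of Theorem 5.1.** (i) We simplify the algorithm of Section 5.1. Take $\hat c=0$ and $\hat s=\hat\sigma_{n_0}$, and divide all later estimates by $\hat s$. Outside an event of probability $C\rho_P(n_0)$, the normalized scale satisfies $\sigma^2\in[\frac12,2]$. Write $\theta$ for the normalized parameter.

Use $\lambda_j=1\wedge(\log n_j)^{-5/4}$ and $d_j=0$, and treat all observations as bulk. Let $c_j$ and $s_j$ be the two estimators computed on $D_{j-2}$, with $s_j^2$ clipped to $[\frac14,4]$. Replace $\bar X_k$ by $\hat\theta_b$ computed on the $k$-th group.

Put $\rho=\rho_P(b)+\rho_P(n/4)$, so that $\rho\le C(\log n)^{-4}$. In Step 4, the expected cost of the advance is at most
$$C\,\mathbb E\big[1\wedge\lambda n(c-\theta)^2\big]\le C(\lambda+\rho).$$
By Lemma S2.1 and $\mathbb E|s^2-\sigma^2|\le C\rho$, the expected cost of the blocks is at most $C(\rho/\lambda^2+\lambda)$. Thus $\mathbb EH_j^2\le C\lambda_j$, and $\sum_j\lambda_j\le C(\log m)^{-1/4}$. Step 5 applies unchanged.

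Finally, $P[s^2>(1+\lambda)\sigma^2]\le C\rho/\lambda\le C\lambda$. So the computation in Step 6 applies with $\sigma^2$ in place of $\sigma^2(n)$.

(ii) We may assume $\kappa\le\frac12$. Since $\|\sqrt{p_h}\|=1$, the function $g$ is centered. On $\{hg\le-4\}$ we have $\sqrt{p_h}-1-hg/2\ge|hg|/4$. Using both signs of $h$ gives $\mathbb E[g^2;|g|>y]\le Cy^{-2\kappa}$.

Take $a(x)=x^{-\kappa}$, and let $g_x$ be $g\mathbf 1\{|g|\le\sqrt x\}$ minus its mean. Then $\|g_x-g\|^2\le Ca(x)$, and
$$\mathbb Eg_x^4\le C\int_0^{\sqrt x}y\,\mathbb E[g^2;|g|>y]\,\mathrm dy\le Cxa(x).$$
This gives (A)–(C). Condition (D) follows from $\|g_n\|\le\|g\|$ and $|h|^\kappa\le(1+nh^2)\sqrt{a(n)}$. Apply Proposition S1.1. ∎

## S2 Auxiliary results

**Standard facts.** We have $\mathrm{TV}\le H\le\sqrt{2\,\mathrm{TV}}$. The quantity $H^2$ is bounded by the Kullback–Leibler and $\chi^2$ divergences. It is convex, subadditive over products, and does not increase under Markov kernels. We also use the following results.

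- *Mean central limit theorem* (Goldstein, 2010). For i.i.d. centered $Y_i$ with unit variance, the Wasserstein-1 distance between the law of $b^{-1/2}\sum_{i\le b}Y_i$ and $\mathcal N(0,1)$ is at most $\mathbb E|Y_1|^3/\sqrt b$.
- *Skorokhod embedding* (Kallenberg, 2021). Every bounded centered law $\nu$ is the law of a Brownian motion at its exit time $\varrho$ from an independent bounded random interval. Moreover, $\mathbb E\varrho=\int x^2\,\mathrm d\nu$ and $\mathbb E\varrho^2\le C\int x^4\,\mathrm d\nu$.
- *Likelihood ratio identity* (Siegmund, 1985). For a Gaussian stopping time $S$, the density of $\mathbb W_h$ with respect to $\mathbb W_0$ on $\mathcal H_S\cap\{S<\infty\}$ is $\exp(hW_S-h^2S/2)$.
- *Kolmogorov's test* (Itô and McKean, 1965). If $\psi$ is positive and increasing and $\int^\infty\psi(t)e^{-\psi(t)^2/2}\,\mathrm dt/t<\infty$, then $\mathbb W_0$-almost surely $|W_t|<\sqrt t\,\psi(t)$ for all large $t$.

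**Gaussian smoothing.** In the next two lemmas, $G$ is standard normal and independent of the real random variable $V$.

**Lemma S2.1.** For $\lambda\in(0,1]$ and $v>0$,
$$\mathrm{TV}\big(\mathcal L(V+\lambda G),\mathcal N(0,1)\big)\le\lambda^{-1}d_{\mathrm{BL}}\big(\mathcal L(V),\mathcal N(0,v)\big)+C\big(|v-1|+\lambda^2\big).$$

**Proof.** For a Borel set $A$, the map $x\mapsto P[x+\lambda G\in A]$ is bounded by $1$ and $\lambda^{-1}$-Lipschitz. So the first term bounds the distance to $\mathcal N(0,v+\lambda^2)$. That law is within $C|v+\lambda^2-1|$ of $\mathcal N(0,1)$. ∎

**Lemma S2.2.** $H^2\big(\mathcal L(G+V),\mathcal L(G)\big)\le C\big((\mathbb EV)^2+\mathbb EV^4\big)$.

**Proof.** Let $V_1=V\mathbf 1\{|V|\le1\}$, and let $V_2$ be an independent copy of $V_1$. The squared Hellinger distance between the laws of $G+V$ and $G+V_1$ is at most $2P[|V|>1]\le2\mathbb EV^4$. Since $e^x\le1+x+x^2$ on $[-1,1]$,
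$$\chi^2\big(\mathcal L(G+V_1),\mathcal L(G)\big)=\mathbb Ee^{V_1V_2}-1\le(\mathbb EV_1)^2+(\mathbb EV_1^2)^2.$$
Conclude with $|\mathbb EV_1|\le|\mathbb EV|+\mathbb EV^2$ and $(\mathbb EV^2)^2\le\mathbb EV^4$. ∎

**Infinite products of kernels.** The last lemma is a quantitative form of the criterion of Kabanov et al. (1977).

**Lemma S2.3.** Let $P$ and $Q$ be laws on a countable product of standard Borel spaces, given by kernels $P_j$ and $Q_j$ for each coordinate given the past. Put $S=\sum_j\mathbb E_P[H^2(P_j,Q_j)]$. Then $\mathrm{TV}(P,Q)\le11\sqrt S$.

**Proof.** It suffices to treat finitely many coordinates, and we may assume $S\le1$. Let $p_j$ and $q_j$ be the densities of the kernels with respect to $P_j+Q_j$, and put $y_j=\sqrt{q_j/p_j}-1$. Under $P$ and given the past, $y_j$ has mean $-H^2(P_j,Q_j)/2$ and second moment at most $H^2(P_j,Q_j)$. Hence
$$\mathbb E_P\Big|\sum_jy_j\Big|\le\sqrt S+S/2,\qquad\mathbb E_P\sum_jy_j^2\le S.$$
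Next,
$$\Big(1-\prod_j(1+y_j)\Big)^+\le\Big|\sum_jy_j\Big|+4\sum_jy_j^2.$$
This is trivial if some $y_j<-\frac12$. Otherwise it follows from $\log(1+y)\ge y-y^2$. Therefore
$$\mathrm{TV}(P,Q)=\mathbb E_P\Big(1-\prod_j(1+y_j)^2\Big)^+\le2\,\mathbb E_P\Big(1-\prod_j(1+y_j)\Big)^+\le2\sqrt S+9S\le11\sqrt S.\qquad∎$$
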